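# Convergence of Self-Similar Perturbation Theory for Power-Law and Logarithmic Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-similar perturbation theory has been applied to radial potentials with noninteger powers and to the logarithmic potential, with its reliability judged from low-order stability multipliers. We prove that the procedure converges for every level of $r^\nu$ with real $0<\nu<6$, and of $\ln r$, when the control function is a specified root of the minimal-sensitivity equation. The error at order $N$ is at most $\exp(-cN^\sigma)$, where $\sigma=(4-|\nu-2|)/(4+|\nu-2|)$. For $0<\nu<2$ this exponent is exact, and the approximants approach the level from above. For the logarithmic potential, the harmonic initial approximation gives an error whose logarithm is of order $-N^{1/3}(\ln N)^{2/3}$. The Coulomb initial approximation, with a minimal-velocity control function, gives an error at most $\exp(-cN/\ln N)$. Thus at high orders the ranking suggested by the multipliers is reversed.

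## 1. Introduction

A spectral problem without a small parameter can still be expanded about a solvable Hamiltonian, if that Hamiltonian contains a trial parameter which is readjusted at each order. The idea is known as optimized perturbation theory, order-dependent mapping, or the delta expansion [1–3]. The parameter is usually fixed by requiring the truncated series to be stationary.

Yukalov and Yukalova [4] treated the successive approximations as the trajectory of a dynamical system and proposed to judge them by its local multipliers. Their main applications were potentials with arbitrary positive powers and the logarithmic potential, calculated to second order. For the logarithm they compared harmonic and Coulomb initial approximations and found the former more stable. These tests concern the first steps of the procedure and do not determine its limit.

Convergence theorems are known for zero-dimensional integrals and for the partition function of the quartic oscillator [5]. For energy levels, the closest results are those of Guida, Konishi and Suzuki [6,7]. They proved convergence for the quartic oscillator when the trial frequency grows with the order in a prescribed way, and they pointed out obstacles for higher integer powers. They inferred the convergence of optimized sequences without analysing the roots of the optimization equation. Kleinert and Janke [8] attributed the observed oscillations of the error to complex singularities of the strong-coupling expansion. Reviews are given in [9]. We know of no corresponding theorem for noninteger powers or for the logarithm.

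Does the procedure of [4] converge for these potentials, how fast, and which initial approximation is better? We answer these questions for $0<\nu<6$ and for $\ln r$. The proofs include the existence of the required roots at every large order. For $\nu<2$ and for the logarithm with the harmonic start, they give matching upper and lower bounds on the logarithm of the error. At $\nu=4$ we recover the known exponent $1/3$.

Several tools are borrowed. The splitting of the Cauchy contour in Section 3 comes from [6,7], and the oscillation mechanism was proposed in [8]. The counting of complex zeros is due to Loeffel and Martin [10], and was used for the cubic oscillator in [11]. For the quartic oscillator, weak-coupling stability was proved by Simon [12], and the algebraic nature of the singularities by Eremenko and Gabrielov [13]. The flux formula for widths is classical [14]. The versions needed here are proved in the Appendices.

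## 2. Basic Formulas

Fix integers $n,l\ge0$. On $L^2(0,\infty)$, with the Dirichlet condition at the origin, put
$$
T=-\frac12\frac{d^2}{dr^2}+\frac{l(l+1)}{2r^2},\qquad V_s(r)=\frac{r^s}{s}\quad(s\ne0),\qquad V_0(r)=\ln r .
$$
Every $V_s$ is increasing. By *the level* we mean the eigenvalue with $n$ radial nodes. We seek the level $E$ of $T+V_\nu$. A positive coupling in front of $V_\nu$ is removed by scaling, and $\nu=2$ is trivial. The positive constants $c,C$ may depend on $\nu,n,l$ and may change from line to line.

The harmonic start and the Coulomb start are, respectively,
$$
H(\delta)=T+(1-\delta)u^2V_2+\delta V_\nu,\qquad H(\delta)=T+(1-\delta)uV_{-1}+\delta V_0 ,
$$
with $u>0$. Let $E(\delta)$ be the level of $H(\delta)$. Its Rayleigh–Schrödinger series $\sum e_j\delta^j$ is asymptotic as $\delta\to+0$, because the truncated perturbation vectors decay exponentially and are quasimodes of an isolated level. The approximant and the cascade velocity are
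$$
E_N(u)=\sum_{j=0}^Ne_j,\qquad v_N(u)=E_{N+1}(u)-E_N(u).
$$
The fixed-point, or minimal-sensitivity, equation is
$$
\partial_uE_N(u)=0. \tag{1}
$$
For the present potentials, the evolution integral of [4] gives the self-similar approximant
$$
E^*_{N+1}=E_N\exp(\tau v_N/E_0),\qquad 0<\tau\le1, \tag{2}
$$
where all quantities are taken at the chosen control value $u_N$.

Each $H(\delta)$ contains two exponents $p<s$. There are three cases:

- **A:** $(p,s)=(2,\nu)$, with $2<\nu<6$;
- **B:** $(p,s)=(\nu,2)$, with $0\le\nu<2$;
- **C:** $(p,s)=(-1,0)$.

Put $k=(2+p)/(2+s)$. Let $\mathcal E(a)$ be the level of $T+V_s+aV_p$, and let $W(\lambda)$ be the level of $T+V_p+\lambda V_s$. By scaling, the level of $T+AV_p+BV_s$ equals
$$
B^{2/(2+s)}\mathcal E(AB^{-k})-\frac{g_0\ln B}{2+s}=A^{2/(2+p)}W(BA^{-1/k})-\frac{g_0\ln A}{2+p}. \tag{3}
$$
Here $g_0$ is the coefficient of $V_0$, and $g_0=0$ if no logarithm is present. The next three lemmas are proved in Appendices A, B and C.

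**Lemma 1.** (a) *The function $\mathcal E$ is holomorphic in a neighbourhood of the closed sector $|\arg a|\le k\pi$, including its vertex. Hence $W$ is holomorphic near every $\lambda\ne0$ with $|\arg\lambda|\le\pi$. The width $\Gamma(x)=\operatorname{Im}W(xe^{i\pi})$ is positive for all $x>0$.*

(b) *In cases A and B, $\mathcal E$ is not entire. Its continuations within any disc are bounded and have finitely many singularities, all of them algebraic branch points. Its continuation along the real axis is regular.*

**Lemma 2.** *There are $x_0,\eta>0$ such that $W$ is holomorphic and bounded for $0<|\lambda|\le x_0$, $|\arg\lambda|\le\pi+\eta'$. Here $\eta'=\eta$ in cases A and B, and $\eta'=\eta|\lambda|$ in case C. In this region $W(\lambda)\to W(0)$ as $\lambda\to0$.*

**Lemma 3.** *For small $x$, in cases A and B,*
$$
e^{-C\Lambda(x)}\le\Gamma(x)\le e^{-c\Lambda(x)},\qquad
\Lambda(x)=\begin{cases}x^{-(2+p)/(2s-2p)},&p>0,\\ x^{-1/2}\ln(1/x),&p=0.\end{cases}
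$$
*In case C, $\Gamma(x)\le\exp(-e^{c/x})$ for small $x$.*

For the harmonic start, put $q=(2+\nu)/4$. By (3), $E(\delta)$ is $u(1-\delta)^{1/2}$ times a function of $u^{-2q}\delta(1-\delta)^{-q}$. For $\nu=0$ one must add $-\frac\delta4\ln[u^2(1-\delta)]$. Differentiating, for $\nu>0$ we find
$$
\frac{u\,\partial_uE(\delta)}{2(1-\delta)}=\frac{E(\delta)/2-q\delta\,\partial_\delta E(\delta)}{1+(q-1)\delta}.
$$
Let Res denote the coefficient of $\delta^{-1}$ in a formal series. Then
$$
E_N=\operatorname{Res}\frac{E(\delta)}{\delta^{N+1}(1-\delta)},\qquad
v_N=\operatorname{Res}\frac{E(\delta)}{\delta^{N+2}},\qquad
\frac u2\partial_uE_N=\operatorname{Res}E(\delta)f_N(\delta), \tag{4}
$$
where
$$
f_N=\frac{\delta^{-N-1}}{2[1+(q-1)\delta]}+q\frac d{d\delta}\frac{\delta^{-N}}{1+(q-1)\delta}
=-\frac{qN\delta^{-N-1}}{1+(q-1)\delta}\,[1+O(1/N)]. \tag{5}
$$
The last form holds on bounded sets away from $\delta=1/(1-q)$. For $\nu=0$, the third formula in (4) has the additional term $-2^{-N-1}$. The first two formulas hold for either start.

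We also use two standard facts.

*Loop integrals.* Suppose $\Phi(\zeta)$ has a convergent Puiseux expansion at $\zeta_j$, with first noninteger exponent $\beta_j$. By Watson's lemma [15], the integral of $\Phi(\zeta)e^{\kappa\zeta}$ around a short leftward cut from $\zeta_j$ is
$$
b_j\kappa^{-\beta_j-1}e^{\kappa\zeta_j}[1+o(1)]\qquad(\kappa\to+\infty),\qquad b_j\ne0. \tag{6}
$$
This is uniform in compact families with the same $\beta_j$.

*Sign changes.* A nonzero real finite sum $\sum B_je^{m_jy}$, with distinct nonreal $m_j$, takes both signs for arbitrarily large $y$. Indeed, its dominant part is an exponential times a nonzero trigonometric sum of mean zero.

## 3. Higher Powers

**Theorem 1.** *Let $2<\nu<6$, take the harmonic start, and put $S_N=N^{(6-\nu)/(2+\nu)}$. For large $N$ and every $u$ with $\kappa:=N\min(1,u^{-2})\ge1$,*
$$
|E_N(u)-E|\le\min\Big\{|v_N(u)|,\ \frac CN|u\,\partial_uE_N(u)|\Big\}+Ce^{-c\kappa}. \tag{7}
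$$
*For all large $N$, equation (1) has positive roots. At the smallest root $u_N$,*
$$
|E_N(u_N)-E|+|E^*_{N+1}-E|\le e^{-cS_N}.
$$

**Contour.** Here $1<q<2$, and (3) reads
$$
E(\delta)=\delta^{1/(2q)}\mathcal E(a)=u(1-\delta)^{1/2}W(\lambda),\qquad a=u^2(1-\delta)\delta^{-1/q},\quad\lambda=a^{-q}.
$$
Write $\delta=e^{\xi+i\phi}$, with $0<\phi\le\pi$, and let $\beta=-\arg(1-\delta)$. Then $\arg\lambda=\phi+q\beta$. At $\xi=0$ we have $\beta=(\pi-\phi)/2$, and
$$
0\le\partial_\xi\beta=\frac{\sin\phi}{2(\cosh\xi-\cos\phi)}\le\frac12\cot\frac\phi2\le\frac{\pi(\pi-\phi)}{4\phi}.
$$
Therefore $|\arg\lambda|\le\pi$ whenever $\xi\le c_1|\phi|$, where $c_1=(4/\pi)(1/q-1/2)>0$.

Put $h=\min(1,u^{-2})$, and let $\mathcal C$ be the curve $\xi=c_0(h+|\phi|)$, $|\phi|\le\pi$. For small $c_0$, every point inside $\mathcal C$ satisfies either $\xi\le c_1|\phi|$ or $|a|\le Cc_0$. By Lemmas 1 and 2, $E(\delta)$ is holomorphic and bounded inside $\mathcal C$, cut along $[-t_1,0]$, where $t_1=e^{c_0(h+\pi)}$. We choose $c_0$ so that $t_1$ stays below, and away from, $1/(q-1)$. On the cut,
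$$
G(t):=\operatorname{Im}E(-t+i0)=u(1+t)^{1/2}\,\Gamma\big(u^{-2q}t(1+t)^{-q}\big)>0 .
$$

By Lemma 3, $G$ vanishes faster than any power of $t$. Cauchy's formula for $E(\delta)$ can thus be expanded at $\delta=+0$. For a rational $f$ whose only pole inside or on $\mathcal C$ is at zero, this gives
$$
\operatorname{Res}E(\delta)f(\delta)=\frac1{2\pi i}\int_{\mathcal C}E(\delta)f(\delta)\,d\delta+\frac1\pi\int_0^{t_1}G(t)f(-t)\,dt. \tag{8}
$$
For the first kernel in (4), the pole at $\delta=1$ changes the left side to $E_N-E$.

**Error estimate.** On $\mathcal C$ we have $|1-\delta|\asymp h+|\phi|$ and $|E(\delta)|\le C(1+|\phi|/h)^{1/2}$. Substituting $|\phi|=hy$, we get
$$
\int_{\mathcal C}\frac{|E(\delta)|\,|d\delta|}{|\delta|^{N+1}|1-\delta|}\le Ce^{-c_0\kappa}\int_0^\infty\frac{e^{-c_0\kappa y}}{\sqrt{1+y}}\,dy\le Ce^{-c_0\kappa}.
$$
Define $A_N=\pi^{-1}\int_0^{t_1}G(t)t^{-N-1}dt$. For large $N$, each kernel in (4) has a constant sign on the cut. Hence
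$$
\begin{aligned}
|E_N-E|&\le\min(A_N,A_{N+1})+Ce^{-c\kappa},\\
|v_N|&=A_{N+1}+O(e^{-c\kappa}),\\
N^{-1}|u\,\partial_uE_N|&\ge cA_N-Ce^{-c\kappa}.
\end{aligned}\tag{9}
$$
This proves (7). It remains to find a root of (1) with large $\kappa$.

**Existence of roots.** Put $b=(\nu-2)/2$, so that $\Lambda(x)=x^{-1/b}$ and $S_N=N^{1-b/q}$. If $1\le\kappa\le\epsilon S_N$, then $u\le\sqrt N$ and $u^{-2q}\le\epsilon^qN^{-b}$. Lemma 3 gives
$$
G(t)\le Cu\exp[-cN(\epsilon^qt)^{-1/b}].
$$
For a small fixed $\epsilon$, it follows that $A_N\le e^{-N/2}$ throughout this range.

Let $\operatorname{Re}a>-a_*$ be the largest half-plane in which $\mathcal E$ is holomorphic. Since $k\pi>\pi/2$, Lemma 1 shows that $0<a_*<\infty$. It also shows that the boundary line carries a nonempty finite set of branch points $a_j$, none of them real.

Use the variable $\zeta=-u^2\ln\delta$. On bounded sets, $a=\zeta+O(u^{-2})$, so the branch points lie at $\zeta_j=a_j+O(u^{-2})$. Also $\delta^{-N}=e^{\kappa\zeta}$. The curve $\mathcal C$ becomes $\operatorname{Re}\zeta=-c_0(1+|\operatorname{Im}\zeta|)$. Move its bounded part lying to the right of $\operatorname{Re}\zeta=-a_*-\epsilon_1$ onto that line, with $\epsilon_1$ small, leaving loops around the $\zeta_j$. By (6),
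$$
E_N-E=\sum_jb_j\kappa^{-\beta_j-1}e^{\kappa\zeta_j}[1+o(1)]+O(e^{-(a_*+\epsilon_1)\kappa})+O(e^{-N/2}), \tag{10}
$$
uniformly as $\kappa\to\infty$ with $\kappa\le\epsilon S_N$.

Set $\kappa=\epsilon S_N/2+y$. The point $\zeta_j$ is analytic in $u^{-2}=\kappa/N\to0$, so $d(\kappa\zeta_j)/d\kappa\to a_j$. Divide (10) by the largest modulus of a term of the sum at $y=0$. Every subsequence of $N$ has a further subsequence along which the quotient converges, locally uniformly in $y$, to a real sum $\sum B_je^{a_jy}$ with $\max|B_j|=1$. This sum changes sign infinitely often.

Consequently, for all large $N$, the function $E_N-E$ has two zeros with $\epsilon S_N/2\le\kappa\le\epsilon S_N$. Rolle's theorem gives a root of (1) between them. There are finitely many roots, since $\partial_uE_N$ is a nonzero polynomial in $u^{-2q}$. The smallest one has $\kappa\ge\epsilon S_N/2$. By (9), both $A_N$ and $|E_N-E|$ are at most $e^{-cS_N}$ there.

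**Self-similar approximant.** If $u\le1$, integration over $t\asymp u^{2q}$, with $t\le1/2$, gives $A_N\ge c\,2^N$. Hence $u_N>1$. Split the integral for $A_{N+1}$ at $t=N^{-b-1}$ and apply Lemma 3 below that point. This gives
$$
A_{N+1}\le N^{b+1}A_N+e^{-N}.
$$
Thus $|v_N(u_N)|\le e^{-cS_N}$. Since $E_0=(2n+l+3/2)u_N$, formula (2) completes the proof. ∎

## 4. Lower Powers

For $0<\nu<2$, the first multiplier of [4] is $(2+\nu)/(2\nu)>1$, so the local stability test is inconclusive. In this range the error can nevertheless be bounded from both sides.

**Theorem 2.** *Let $0\le\nu<2$, take the harmonic start, and put*
$$
S_N=N^{(2+\nu)/(6-\nu)}\quad(\nu>0),\qquad S_N=N^{1/3}(\ln N)^{2/3}\quad(\nu=0).
$$
*For all large $N$, equation (1) has positive roots. The largest root $u_N$ tends to a limit $u_c\in(0,\infty)$, and*
$$
e^{-CS_N}\le E_N(u_N)-E\le e^{-cS_N}. \tag{11}
$$
*The same bounds hold for $E^*_{N+1}-E$. The lower bound holds for every $u\ge u_N$. For fixed $u>u_c$, both bounds hold with constants depending on $u$. For fixed $u<u_c$, the sequence $E_N(u)$ diverges.*

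**Singularities.** Now $1/2\le q=k<1$. Put $\rho=u^{-2q}$. Apart from the logarithmic terms in (3),
$$
E(\delta)=u(1-\delta)^{1/2}\mathcal E\big(\rho\delta(1-\delta)^{-q}\big)=\delta^{1/(2q)}W\big(u^2(1-\delta)\delta^{-1/q}\big).
$$
The map $(1-\delta)\delta^{-1/q}$ is real on the real axis and univalent near $\delta=1$. By Lemmas 1 and 2, $E(\delta)$ is therefore holomorphic in a fixed disc about $1$, cut along $\delta\ge1$, and is continuous at $1$. On the cut,
$$
\operatorname{Im}E(t+i0)=-G(t),\qquad G(t)=t^{1/(2q)}\,\Gamma\big(u^2(t-1)t^{-1/q}\big)>0 .
$$

In the unit disc, $\operatorname{Re}[1+q\delta/(1-\delta)]>1-q/2$. Hence $\rho\delta(1-\delta)^{-q}$ maps the disc conformally onto a starlike domain $D_\rho$. These domains increase with $\rho$ and exhaust the plane. Their distant parts lie inside the sector of Lemma 1.

Let $\rho_c=u_c^{-2q}$ be the supremum of those $\rho$ for which $\mathcal E$ is holomorphic in $D_\rho$. By Lemma 1, $0<\rho_c<\infty$. For $\rho>\rho_c$, the series $\sum e_j\delta^j$ has radius of convergence less than one. This proves the last assertion.

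The boundary of $D_{\rho_c}$ carries a nonempty finite set of nonreal branch points. For $\rho$ near $\rho_c$, denote their preimages by $\delta_j(\rho)$, with $\delta_j(\rho_c)=e^{i\phi_j}\ne\pm1$. At $\rho_c$,
$$
-\frac{d\ln\delta_j}{d\ln\rho}=m_j:=\Big(1-\frac q2+\frac{iq}2\cot\frac{\phi_j}2\Big)^{-1}. \tag{12}
$$
The $m_j$ are distinct and nonreal, and they have positive real parts.

**Error formula.** Apply Cauchy's theorem to (4) in the disc $|\delta|\le1+d$, with $d$ small. Cut the disc along $[1,1+d]$ and radially outwards from the points $\delta_j$. In the first formula, replace $E(\delta)$ by $E(\delta)-E$, so that a small circle about $1$ contributes nothing in the limit. On a small interval $I$ about $\rho_c$, formulas (5) and (6) give, uniformly,
$$
E_N-E=P_N+\sum_jX_j[1+o(1)]+O\big(u(1+d)^{-N}\big), \tag{13}
$$
$$
\frac u2\partial_uE_N=Q_N-qN\sum_jX_j[m_j(\rho)+o(1)]+O\big(Nu(1+d)^{-N}\big). \tag{14}
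$$
Here $m_j(\rho)=-d\ln\delta_j/d\ln\rho$, and
$$
X_j=b_j(\rho)N^{-\beta_j-1}\delta_j(\rho)^{-N},\qquad
P_N=\frac1\pi\int_1^{1+d}\frac{G(t)\,dt}{t^{N+1}(t-1)},\qquad
Q_N=-\frac1\pi\int_1^{1+d}Gf_N\,dt .
$$
The $b_j$ are continuous and nonzero. By (5), $Q_N\asymp N\int_1^{1+d} G\,t^{-N-1}dt>0$.

For $\rho\le\rho_c-\epsilon_1$, with any fixed $\epsilon_1>0$, the same formulas hold without the sums, for a smaller $d$. They are uniform as $u\to\infty$, because $|E(\delta)|\le Cu$ on the cut disc.

**Contribution of the real cut.** The minimum of $Nx+\Lambda(x)$ over small $x$ is of order $S_N$, and that order is reached at $x\asymp S_N/N$. For $u$ in a compact subset of $(0,\infty)$, Lemma 3 thus gives
$$
e^{-CS_N}\le P_N\le e^{-cS_N}. \tag{15}
$$

Uniformly for $u\ge u_c/2$, we also have
$$
\int_1^{1+d}G\,t^{-N-1}dt\ge ue^{-CS_N}.
$$
For $u\le N$, this follows by integrating over $t-1\asymp S_N/(Nu^2)$. For $u\ge N$, integrate over $t-1\asymp1/N$ and use $\Gamma(x)\sim\mathcal E(0)\sqrt x$ at infinity, which follows from (3).

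Since $S_N=o(N)$, the remainders in (13) and (14) are negligible. For $\rho\le\rho_c-\epsilon_1$ and large $N$, we conclude that $\partial_uE_N>0$ and $E_N-E\sim P_N$. This proves the assertion for fixed $u>u_c$.

On $I$, split $Q_N$ at $t-1=(S_N/N)^{1/2}$. By (15), the outer part is negligible compared with $P_N$, so $Q_N=o(NP_N)$. Taking the argument of $\Gamma$ as the integration variable in $P_N$, we also obtain
$$
|u\,\partial_uP_N|\le C\big[P_N+Q_N+(1+d)^{-N}\big]=o(NP_N). \tag{16}
$$

**The largest root.** Choose $\vartheta_N\to0$, with $\vartheta_N\ge1/N$, so slowly that $Q_N=o(\vartheta_NNP_N)$ uniformly on $I$. Put $M_N=\max_j|X_j|$. By (12), $M_N$ is exponentially small at the left end of $I$ and exponentially large at the right end. Let $\rho_N$ be the first point of $I$ where $M_N=\vartheta_NP_N$. Then $\rho_N\to\rho_c$ by (15).

Set $\rho=\rho_Ne^{y/N}$. For bounded $y$, (16) shows that $P_N$ changes only by a factor $1+o(1)$. Divide (14) by $NM_N(\rho_N)$. Every subsequence has a further subsequence along which the quotient converges to a real sum
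$$
-q\sum_jm_jB_je^{m_jy},\qquad\max|B_j|=1.
$$
This sum is negative at some $y=Y>0$. Since $\partial_uE_N>0$ for smaller $\rho$ outside $I$, equation (1) has a root with $\rho\le\rho_Ne^{Y/N}$.

On the part of $I$ up to that point, $M_N=o(P_N)$. At the largest root $u_N$, formula (13) therefore gives $E_N-E\sim P_N$. The subsequence was arbitrary, so the root exists for all large $N$, $u_N\to u_c$, and (11) follows from (15). The lower bound extends to $u>u_N$, where $E_N$ is increasing.

Finally, $P_N-P_{N+1}=O(Q_N/N)=o(P_N)$. Applying (13) at orders $N$ and $N+1$ gives $v_N(u_N)=o(P_N)$. By (2), $E^*_{N+1}-E\sim P_N$. ∎

## 5. Initial Approximations

For the logarithmic potential, Theorem 2 gives the accuracy of the harmonic start. For the Coulomb start we fix the control function by a minimal-velocity rule, with a penalty that excludes large $u$. The rule uses only the computed coefficients.

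**Theorem 3.** *Let $\nu=0$ and take the Coulomb start. For $u\ge1$,*
$$
|E_N(u)-E|\le|v_N(u)|+Cu^4e^{-cN/u^2}. \tag{17}
$$
*Let $u_N$ minimize $|v_N(u)|+e^{-N/u^2}$ over $u\ge1$. Then, for large $N$,*
$$
|E_N(u_N)-E|+|E^*_{N+1}-E|\le e^{-cN/\ln N}.
$$
*The same holds for $u_N^2=L\ln N$, with any sufficiently large constant $L$ and with $c$ depending on $L$.*

**Contour.** By (3),
$$
E(\delta)=\delta\,\mathcal E(a)-\tfrac12\delta\ln\delta=u^2(1-\delta)^2W(a^{-2})-\delta\ln[u(1-\delta)],
$$
where $a=u(1-\delta)/\sqrt\delta$. Lemmas 1 and 2 show that $\mathcal E$ is holomorphic, with $|\mathcal E(a)|\le C(1+|a|^2)$, in the region
$$
\operatorname{Re}a\ge-\frac{c}{1+|\operatorname{Im}a|}. \tag{18}
$$
For $\delta=e^{\xi+i\phi}$, $|\phi|\le\pi$, we have
$$
a=-2u\Big[\sinh\frac\xi2\cos\frac\phi2+i\cosh\frac\xi2\sin\frac\phi2\Big].
$$
If $\xi\le0$, then $\operatorname{Re}a\ge0$. If $0\le\xi\le c_0/u^2$, then $|\operatorname{Re}a|\le Cc_0/u$ and $|\operatorname{Im}a|\le Cu$. For small $c_0$, both ranges satisfy (18).

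Hence $E(\delta)$ is holomorphic and bounded by $Cu^2$ in the disc of radius $t_1=1+c_0/u^2\le2$, cut along the negative axis. Formula (8) applies, with $\mathcal C$ the boundary circle and
$$
G(t)=u^2(1+t)^2\,\Gamma\Big(\frac t{u^2(1+t)^2}\Big)>0 .
$$

**Error estimate.** The circle contributes at most $Cu^4e^{-cN/u^2}$ to each of $E_N-E$ and $v_N$. The cut contributes, in modulus, exactly $A_{N+1}=\pi^{-1}\int_0^{t_1} G\,t^{-N-2}dt$ to $v_N$, and at most $A_{N+1}$ to $E_N-E$. This proves (17).

Take $u^2=L\ln N$, with $L$ large. By Lemma 3, $G(t)\le Cu^2\exp(-N^{4/t})$ for $0<t\le2$. Thus $A_{N+1}\le e^{-N}$ for large $N$. Both $|v_N|$ and $|E_N-E|$ are then at most $e^{-cN/\ln N}$.

The function minimized in the theorem is therefore at most $e^{-cN/\ln N}$ at this value of $u$. Its minimum is attained, because the penalty tends to one as $u\to\infty$. At a minimizer, $|v_N|\le e^{-cN/\ln N}$ and $u_N^2\le C\ln N$. Inequality (17) gives the bound on $E_N$. Formula (2) gives the bound on $E^*_{N+1}$, since $|E_0|=u_N^2/[2(n+l+1)^2]$. ∎

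**Comparison.** For the potential $g\ln r$ and $N\ge1$, rescaling $r$ and $u$ multiplies $E_N-E$ and $v_N$ exactly by $g$. With the control functions rescaled accordingly, Theorems 2 and 3 hold at every $g>0$. This includes couplings outside the stability intervals found in [4]. For every level and every coupling, they give
$$
\frac{\ln|E_N^{\rm Coulomb}-E|}{\ln|E_N^{\rm harmonic}-E|}\ \ge\ c\,\frac{N^{2/3}}{(\ln N)^{5/3}}\ \longrightarrow\ \infty .
$$
The preference for the harmonic start in [4] was based on its smaller first multiplier and its better low-order accuracy. That advantage does not persist.

The reason is the position of the singularity. With the harmonic start, the Hamiltonian is unbounded below for $\delta>1$, and the physical point $\delta=1$ is singular. With the Coulomb start this point is regular. The instability occurs instead at $\delta<0$, where the width is doubly exponentially small.

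## 6. Conclusion

Self-similar perturbation theory converges for all power-law potentials with $0<\nu<6$ and for the logarithmic potential. With the harmonic start, one takes the smallest root of the fixed-point equation when $\nu>2$, and the largest root when $\nu<2$. In the latter range the order of the logarithm of the error is determined exactly. For the logarithmic potential, the Coulomb start is asymptotically much more accurate than this harmonic sequence.

Inequalities (7) and (17) bound the error by the computable cascade velocity, up to an explicit type of exponentially small term. Their constants have not been evaluated, so they do not certify a particular second-order number. Nothing is claimed for $\nu\ge6$, where both $q<2$ and the growth of $S_N$ in Section 3 fail. The lower bound of Theorem 2 is not asserted for roots of (1) other than the largest.

## Appendix A

We prove Lemma 1.

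The potential $V_p$ has relative form bound zero with respect to $T+V_s$. Thus $T+V_s+aV_p$ is an entire family with compact resolvent. Its eigenvalues $z$ in a bounded region are locally the roots of a polynomial with coefficients holomorphic in $a$ [16, Ch. VII]. For bounded $a$, the numerical range shows that $\arg z\to0$ as $|z|\to\infty$.

Every eigenfunction is a multiple of the regular solution $\psi=r^{l+1}[1+o(1)]$ of
$$
\psi''=Q\psi,\qquad Q=\frac{l(l+1)}{r^2}+2(V_s+aV_p-z).
$$
By its Volterra equation, $\psi$ is entire in $(a,z)$ and holomorphic on the Riemann surface of $\ln r$. Put $\theta_*=\pi/(2+s)$. For bounded $(a,z)$, the solution has no small nonzero zeros in $|\arg r|\le\theta_*$.

**Large $r$.** We use the Liouville–Green theorem [15, Ch. 6, Theorem 11.1]. Suppose $Q$ is holomorphic and nonzero along paths to a common point at infinity, on which $\operatorname{Re}\int\sqrt Q\,dr$ increases. Then the recessive solution satisfies
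$$
\psi=\mathrm{const}\cdot Q^{-1/4}e^{-\int\sqrt Q\,dr}(1+\varepsilon_1),\qquad\psi'/\psi=-\sqrt Q\,(1+\varepsilon_2). \tag{A1}
$$
The errors are of the order of $\int|Q^{-1/4}(Q^{-1/4})''dr|+|Q'Q^{-3/2}|$, when this quantity is small.

In the plane of $r^{1+s/2}$, take paths that approach the positive axis at $45^\circ$ and then follow it. They show that (A1) holds for every eigenfunction as $r\to\infty$ in $|\arg r|\le\theta_*$, uniformly on bounded sets of eigenpairs $(a,z)$. So there are no distant zeros in this sector, and $\psi$ decays exponentially on its interior rays.

**Zero-free rays.** On the ray $r=te^{i\theta}$, put $J=\operatorname{Im}(\bar\psi\,\partial_t\psi)$ and $\varphi=\arg a$. Then $J(0)=0$, and
$$
J'=2\big[\sin((2+s)\theta)\,V_s(t)+|a|\sin((2+p)\theta+\varphi)\,V_p(t)+\mathrm{const}\big]|\psi|^2. \tag{A2}
$$
On an interior ray, $J(\infty)=0$. If the two sines have the same sign, the bracket is strictly monotone. Then $J'$ changes sign only once, $J$ does not vanish for $0<t<\infty$, and neither does $\psi$.

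Fix $0<\epsilon<\theta_*$ with $(2+p)\epsilon+k\pi<\pi$. For $0\le\varphi\le k\pi$, consider the sector
$$
-\epsilon-(\theta_*-\epsilon)\frac{\varphi}{k\pi}\le\arg r\le\epsilon .
$$
For negative $\varphi$, take the mirror image. On the upper ray both sines are positive. On the lower ray, $(2+p)\theta+\varphi=-(2+p)\epsilon(1-\varphi/k\pi)$, so both are negative when $\varphi<k\pi$.

When $\varphi=k\pi$, both sines vanish on the lower ray, and $J'=\mathrm{const}\cdot|\psi|^2$. By (A1), $J\ne0$ for large $t$. The constant is thus nonzero, and this ray is also free of zeros.

Call the number of zeros in the sector the *index*. By the argument principle, it is locally constant on the set of eigenpairs with $a\ne0$, $|\arg a|\le k\pi$.

**Simplicity.** Let $|z|\to\infty$ with $a$ bounded, and set $r=y/\sqrt{2z}$. The normalized Volterra equation shows that $\psi$ tends, locally uniformly for $\operatorname{Re}y>0$, to $\sqrt y\,J_{l+1/2}(y)$. Since $\arg z\to0$, Hurwitz's theorem shows that the number of zeros in $|\arg r|<\epsilon$ tends to infinity.

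Eigenvalues of index $n$ are therefore bounded for bounded $a$, and their total algebraic multiplicity is locally constant. For $a>0$, (A2) excludes nonreal zeros from the sector, so this multiplicity is one by Sturm's theorem. It is then one throughout the closed sector with its vertex removed. A simple eigenvalue is holomorphic. At the vertex, holomorphy follows from regular perturbation theory.

For $\lambda=xe^{i\pi}$, rescale the boundary ray to the real axis. The equation there has
$$
Q=\frac{l(l+1)}{r^2}+2(V_p-xV_s-W),
$$
and (A1) gives $\psi'/\psi\sim-i\sqrt{2xV_s}$. Hence, for large $R$,
$$
2\Gamma(x)\int_0^R|\psi|^2dr=-\operatorname{Im}(\bar\psi\psi')(R)>0. \tag{A3}
$$
This proves (a).

**Continuation outside the sector.** Let $p\ge0$, let $a$ range over a closed disc, and let $|z|\ge M$, with $M$ large. On the rays $\theta=\pm\epsilon$, the bracket in (A2) is
$$
\pm[c_1V_s(t)+O(1)V_p(t)-c_2],\qquad c_1>0,\quad c_2\asymp|z| .
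$$
For $t\le1/|z|$, we have $|\psi|\asymp t^{l+1}$, and so $\pm J(1/|z|)<0$. For $t\ge1/|z|$, the expression in square brackets is first negative and then positive, with one change of sign. As $J(\infty)=0$, both rays are free of zeros.

The number of zeros between them is thus locally constant on these eigenpairs. It is bounded on the compact subset $|z|=M$, and it tends to infinity with $|z|$. Taking $M>|\mathcal E(0)|$, we see that all continuations of $\mathcal E$ over the disc are bounded. The local polynomial description then gives finitely many singularities in any smaller disc, all algebraic. Along the real axis the operator is self-adjoint with simple spectrum, so no singularity is met.

If $\mathcal E$ were entire, the form bound would give $\operatorname{Re}\mathcal E(a)\ge-C(1+|a|)^m$ for some $m$. By the Borel–Carathéodory inequality, $\mathcal E$ would be a polynomial. But as $a\to+\infty$, (3) gives $\mathcal E(a)\sim W(0)a^{2/(2+p)}$ for $p>0$, and $\mathcal E(a)\sim-\frac12a\ln a$ for $p=0$. This contradiction proves (b). ∎

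## Appendix B

We prove Lemma 2. By conjugation, it suffices to take $\lambda=xe^{i\phi}$ with $0\le\phi\le\pi+\eta'$. Fix $\eta<\min\{1/4,(1-k)\pi/2\}$ and $\theta=-\theta_*/2$. In the variable $t>0$, define
$$
K(\lambda)=T+e^{2i\theta}(V_p+\lambda V_s)(te^{i\theta}).
$$
The coefficient of $V_s(t)$ is $xe^{i(\phi-\pi/2)}$. For $\lambda\ne0$, this is a holomorphic family with compact resolvent. For $\lambda\ge0$, complex scaling [17] identifies its isolated eigenvalues, with their multiplicities, with $e^{2i\theta}$ times those of $T+V_p+\lambda V_s$.

In cases A and B, let $d$ be any small constant and put $R=x^{-1/(2s)}$. In case C, put $d=x/8$ and $R=x^{-2}$. Let $w_1$ be the first-order coefficient of $W$, which is real. We show that, for small $x$, the operator $D=K(\lambda)-e^{2i\theta}z$ is injective whenever
$$
|z-W(0)-\lambda w_1|=d. \tag{B1}
$$

**Inner region.** Cut off the term $\lambda V_s$ at $t=2R$. In cases A and B, the resulting perturbation of $K(0)$ has norm $O(\sqrt x)$. In case C, it has relative bound $O(x\ln R)$. Regular perturbation theory gives a single simple eigenvalue near $e^{2i\theta}W(0)$, namely $e^{2i\theta}[W(0)+\lambda w_1+o(d)]$. In case C the remainder is $O(x^2\ln^2x)$. Hence, for functions supported in $[0,2R]$,
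$$
\|Df\|\ge cd\|f\|. \tag{B2}
$$

**Outer region.** Put $\gamma=\max(\phi-\pi,-\pi/4)$, and let $U$ be the multiplication part of $D-T$. We claim that $\operatorname{Re}(e^{-i\gamma}U)\ge d$ for $t\ge R/2$.

The term containing $V_s(t)$ contributes nonnegatively, because $|\phi-\pi/2-\gamma|\le\pi/2$. In cases A and B, the term $\cos(k\pi/2+\gamma)V_p(t)$ tends to $+\infty$ and dominates the rest.

In case C, the remaining terms of $U$ are $-\pi\lambda/4+iz+O(x^2)$, and $-1/2\le W(0)<0$. If $\gamma=-\pi/4$, they contribute $|W(0)|/\sqrt2+O(x)$. Otherwise $\lambda e^{-i\gamma}=-x$, and they contribute
$$
\frac{\pi x}4-\operatorname{Im}(ze^{-i\gamma})+O(x^2)\ge\frac{\pi x}4-\frac{\eta x}2-\frac x8+O(x^2)\ge\frac x2 .
$$
This proves the claim.

**Matching.** Suppose $Df=0$ and $\|f\|=1$. Take a cutoff $\chi_1$ that vanishes for $t\le R/2$ and equals one for $t\ge R$. Multiply the equation by $e^{-i\gamma}\chi_1^2\bar f$, integrate, and take real parts. This yields
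$$
\|\chi_1f'\|^2+d\|\chi_1f\|^2\le CR^{-2}.
$$
Let $\chi_2$ equal one on $[0,R]$ and vanish beyond $2R$. Since $dR^2\to\infty$, we get $\|\chi_2f\|\ge1/2$ and $\|D\chi_2f\|\le CR^{-2}$. This contradicts (B2).

Thus no eigenvalue crosses the circle (B1), and the enclosed multiplicity is constant on the connected parameter region. For small $\lambda>0$, the circle encloses only $W(\lambda)=W(0)+\lambda w_1+O(\lambda^2)$, since the neighbouring levels tend to their distinct unperturbed values. The enclosed eigenvalue is therefore simple and holomorphic throughout the region, and it continues $W$. As $d$ can be made arbitrarily small, it tends to $W(0)$. ∎

## Appendix C

We prove Lemma 3.

**Upper bounds.** Put $w=V_p$ in cases A and B, and $w=1$ in case C. For large $R$, let $V_s^R(r)=V_s(\min(r,R))$, and let $W_R(\lambda)$ be the level of $T+V_p+\lambda V_s^R$.

The ratio $V_s/w$ is eventually increasing. Hence $V_s^R$ is form bounded relative to $T+V_p+C$, with bound $CV_s(R)/w(R)$. It follows that $W_R$ is holomorphic and uniformly bounded in the disc
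$$
|\lambda|\le\epsilon_R=c\,w(R)/V_s(R),
$$
and it is real for real $\lambda$.

For $0\le\lambda\le\epsilon_R$, interpolate linearly between $V_s^R$ and $V_s$. Along the interpolation, the potential minus the level exceeds $cw(r)$ beyond a fixed radius. The normalized eigenfunctions therefore decay at least as $C\exp(-c\int^r\sqrt w)$, by the usual comparison argument. The Hellmann–Feynman formula gives
$$
0\le W(\lambda)-W_R(\lambda)\le e^{-cR\sqrt{w(R)}}. \tag{C1}
$$

Given a small $x$, choose $R$ so that $\epsilon_R=2x$. Then $R\sqrt{w(R)}\asymp\Lambda(x)$ in cases A and B, while $R=e^{c/x}$ in case C. By Lemma 2, $W-W_R$ is holomorphic and bounded in
$$
x/2<|\lambda|<2x,\qquad0<\arg\lambda<\pi+\eta'',
$$
where $\eta''=\eta$ in cases A and B, and $\eta''=\eta x/2$ in case C.

In the variable $\ln\lambda$, this domain is a rectangle. The harmonic measure of the side $\arg\lambda=0$, seen from $xe^{i\pi}$, is at least $c\eta''$. Since $W_R(-x)$ is real, the two-constants theorem and (C1) give
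$$
\Gamma(x)\le C\exp\big[-c\eta''R\sqrt{w(R)}\big].
$$
This implies all the stated upper bounds.

**Lower bound.** In cases A and B, use the equation that leads to (A3). Choose the large radius $R$ by $xV_s(R)=MV_p(R)$, with $M$ a large constant, and put $\varkappa=\sqrt{V_p(R)}$. Then $\varkappa R\asymp\Lambda(x)$.

By Lemma 2, $W$ is bounded. For $|r|\ge R/2$ we therefore have $Q=-2xV_s[1+O(1/M)]$. Apply (A1) along the path in the plane of $r^{1+s/2}$ that runs at $45^\circ$ from $R^{1+s/2}$ to the negative imaginary axis, and then follows that axis. The errors are $O(1/\varkappa R)$. Thus
$$
-\operatorname{Im}(\bar\psi\psi')(R)\ge c\varkappa|\psi(R)|^2,\qquad|\psi'(R)|\le C\varkappa|\psi(R)| .
$$
On $[1,R]$ we have $|Q|\le C\varkappa^2$. Gronwall's inequality gives
$$
|\psi|+|\psi'|/\varkappa\le e^{C\varkappa R}|\psi(R)|
$$
there. Also $\int_0^1|\psi|^2\le C(|\psi(1)|^2+|\psi'(1)|^2)$, by continuity of the regular solution in the bounded parameters $x$ and $W$. Substitution in (A3) gives $\Gamma(x)\ge e^{-C\Lambda(x)}$. ∎
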